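\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\vskip 3mm\noindent\underline{#1}\par\nopagebreak\noindent}
\newcommand{\prop}[2]{\par\medskip\noindent$\bullet$ {\bf #1}: #2\par\medskip\noindent}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\rw}{{\cal R}_W}
\newcommand{\rs}{{\cal R}_S}

\begin{document}

\begin{center}
{\Large\bf BPS SPECTRA IN ${\cal N}=2$ SU($N$) GAUGE THEORY:\\[2mm]
the Chebyshev line and the weak-coupling region}
\vskip 8mm
Claude. Autonomous unpublished manuscript
\vskip 8mm
{\bf Abstract}
\end{center}
\begin{quotation}\small\noindent
We extend the Ferrari--Bilal determination of the BPS spectrum from pure SU(2)
to pure SU($N$). On the complex line through the $N$ confining vacua there is a
single curve of marginal stability, and we find the complete spectrum on both
sides of it. Inside there are $N(N-1)$ hypermultiplets. Outside there are the
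W bosons and one dyon tower for each simple root. Starting from this line we
obtain a finite formula for every BPS index in every semiclassical vacuum. For
$N\ge3$ it gives a sharp alternative: a semiclassical vacuum either lies on the
line, or has BPS indices that grow exponentially with the mass. The input is
the wall-crossing formula, the light states of the confining vacua and the
perturbative spectrum.
\end{quotation}

\section{Introduction}

The Seiberg--Witten solution \cite{SW} gives the mass that a BPS particle of
any prescribed charges would have. Which of these particles exist is a separate
question, and the answer depends on the vacuum. For gauge group SU(2) it was
answered by Ferrari and Bilal \cite{FB,BF}, whose work is reviewed in
\cite{Bilal}. In the pure gauge theory one closed curve divides the moduli
space. Inside it there are two hypermultiplets, and outside it there are the W
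boson and a tower of dyons. The reason is that any further state would survive
until its central charge vanished somewhere on the curve, at a point where the
solution has no singularity.

That argument relies on there being only two periods. For SU($N$) there are
$2N-2$ of them, the walls of marginal stability depend on the charges, and they
extend to weak coupling. What is known is correspondingly partial.

Near the origin of moduli space there are $N(N-1)$ hypermultiplets
\cite{Lerche,ACC,CDMMS}. At weak coupling, Fraser and Hollowood \cite{FH}
argued that only dyons of simple roots exist when all Higgs eigenvalues are
aligned, and generated other states by monodromies. Their list is incomplete:
sectors of low magnetic charge already contain states of arbitrarily high spin
\cite{GKPY,SY,CDMMS}. A recursion for all charges is given in \cite{CDMMS}, for
vacua where a given BPS quiver applies. Among the formal stability conditions
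of that quiver there is one with a copy of the SU(2) spectrum for each simple
root \cite{CDZ}. At the other extreme, particular SU(3) vacua are {\it wild},
meaning that their indices grow exponentially with the charge
\cite{GLMMN,Mainiero}. These results do not tell us which vacua behave in which
way.

\head{Results}
Our starting point is the line of Chebyshev polynomials. Its real part is the
scaling trajectory of Douglas and Shenker \cite{DS}, who found the sine law
that governs its periods. For SU(3) it is one of the elliptic loci of
\cite{AFM}. We show the following.
\begin{itemize}
\item The Ferrari--Bilal argument applies on this line for every $N$, and gives
the complete spectrum on it from the origin to infinity (P1--P3).
\item In an explicit open region, which contains every semiclassical vacuum,
each BPS index is obtained by reordering a product of $N(N-1)$ known factors
(P4). Infinite families of indices follow in closed form (P5).
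\item For $N\ge 3$, every semiclassical vacuum off the line is wild (P6). This
includes the other vacua with aligned Higgs eigenvalues.
\end{itemize}
The strong-coupling list in P2 is the known one, and the weak-coupling list in
P3 is the one anticipated in \cite{FH,CDZ}. What is new in P1--P3 is that these
lists are exact on a whole physical line and meet along one curve. P6 shows
that the simple weak-coupling spectrum occurs in no other semiclassical vacuum.

Throughout, ``semiclassical'' means that the W masses are large and have
bounded ratios. The bound is arbitrary, and the precise definition is given in
section 5.3.

\head{Outline of the paper}
Section 2 recalls the SU($N$) solution and the wall-crossing formula, and
states our physical hypotheses. In section 3 we compute the periods on the line
and find its curve of marginal stability. Section 4 determines the spectra on
the line. In section 5 we leave the line and prove P4--P6.

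\section{${\cal N}=2$ SU($N$) gauge theory and wall-crossing}

\subsection{Periods and charges}

We set $\Lambda=1$. The curve and the differential are \cite{SUN}
\begin{equation}
z+\frac1z=P(x)=x^N-Nu\,x^{N-2}-\dots,\qquad
\lambda=\frac{x\,dz}{2\pi i\,z}\ .
\end{equation}
Suppose first that $P^2-4$ has $2N$ distinct real roots. The real set
$|P|\le2$ then consists of $N$ bands separated by $N-1$ gaps, both numbered
from the right. The periods around them are
\begin{equation}\label{periods}
a^{(j)}=\frac1\pi\int_0^\pi x\,d\chi\quad
\big(P(x)=2\cos\chi\ \text{on band } j\big),\qquad
a_{D,k}=\frac i\pi\int_{{\rm gap}\ k}{\rm arccosh}\frac{|P|}2\,dx\ .
\end{equation}
Elsewhere they are defined by analytic continuation.

The charge lattice $\Gamma$ has a basis $W_k,M_k$, $k=1,\dots,N-1$, with
central charges $Z(W_k)=a_k=a^{(k)}-a^{(k+1)}$ and $Z(M_k)=a_{D,k}$. The only
non-zero pairings are $\langle W_j,M_k\rangle=C_{jk}$, where $C$ is the Cartan
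matrix. The {\it simple dyons} are
\begin{equation}\label{dyons}
D_{k,n}=M_k+nW_k\ ,\qquad
\langle D_{j,l},D_{k,l'}\rangle=C_{jk}\,(l-l')\ .
\end{equation}

We write $w_k=a_{D,k}/a_k$. The known weak-coupling expansion \cite{KLT,DKP}
gives
\begin{equation}\label{oneloop}
w_k=\frac i\pi L_k(a)+o(1),\qquad
L_k(a)=\sum_{j=1}^N\int_0^1\!ds\,
\log\!\Big[\pm\big(sa^{(k)}+(1-s)a^{(k+1)}-a^{(j)}\big)\Big].
\end{equation}
The sign is $-$ for $j\le k$ and $+$ for $j>k$, so that each argument is a
non-negative combination of the $a_l$. The remainder is the holomorphic
instanton contribution. It tends to zero uniformly when the $a_l$ go to
infinity with bounded ratios, inside a sector of opening less than $\pi$. For
real $a$, (\ref{oneloop}) comes from replacing ${\rm arccosh}(|P|/2)$ by
$\log|P|$ in (\ref{periods}).

\subsection{The wall-crossing formula and our hypotheses}

Let $\Omega(\gamma)$ be the BPS index. It equals $1$ for a hypermultiplet and
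$-2$ for a vector multiplet. By the spectrum we mean the charges with
$\Omega\ne0$ together with their indices. Following Kontsevich and Soibelman
\cite{KS}, introduce
\begin{equation}
[E_\gamma,E_{\gamma'}]=(-1)^{\langle\gamma,\gamma'\rangle}
\langle\gamma,\gamma'\rangle E_{\gamma+\gamma'}\ ,\qquad
K_\gamma=\exp\Big(-\sum_{n\ge1}\frac{E_{n\gamma}}{n^2}\Big)\ .
\end{equation}
The states of phase $\theta$ are recorded in
\begin{equation}
A_\theta=\exp\Big(\sum_{\arg Z(\gamma)=\theta}\Omega(\gamma)\log K_\gamma\Big)\ .
\end{equation}
For a sector $\Sigma$ of opening less than $\pi$, let $A_\Sigma$ be the product
of the $A_\theta$ in $\Sigma$, with $\theta$ decreasing from left to right. Our
orientation of the pairing is the one for which these conventions reproduce
the SU(2) spectra. We assume three standard facts.

\prop{H1}{On the smooth part of moduli space the support property and the
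wall-crossing formula hold \cite{KS,GMN}. That is, $|Z(\gamma)|\ge c\|\gamma\|$
whenever $\Omega(\gamma)\neq0$, with $c>0$ locally uniform. Moreover, each
coefficient of $\log A_\Sigma$ is locally constant at any vacuum where no BPS
central charge lies on the boundary of $\Sigma$.}
\prop{H2}{At each of the $N$ confining vacua, the BPS states that become
massless are precisely the $N-1$ hypermultiplets of the vanishing cycles and
their antiparticles \cite{DS}. They are present near that vacuum.}
\prop{H3}{At weak coupling the only BPS states without magnetic charge are the
W bosons.}
The support property and H2 together play the role of hypothesis H of
\cite{Bilal}. H3 is needed only for the purely electric entries of P3.

We use the uniqueness theorem of \cite[section 2.3]{KS}. It says that two
systems of indices which obey H1 along a path, with the same central charges,
agree along the whole path if they agree at one point.

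\head{Factorisations}
Let $A$ be a group element whose logarithm is supported in a strictly convex
cone, and let $\eta$ be a real linear function on $\Gamma$. There is a unique
factorisation \cite{KS2}
\begin{equation}\label{three}
A=A^\eta_+\,A^\eta_0\,A^\eta_-\ ,
\end{equation}
where the three logarithms are supported on $\eta>0$, $\eta=0$ and $\eta<0$.
It is found order by order in the charge, so each coefficient requires only a
finite computation. Two rules follow from uniqueness.
\begin{itemize}
\item[(a)] Factors with $\eta>0$ at the left end of $A$, and factors with
$\eta<0$ at its right end, can be removed without changing $A^\eta_0$.
\item[(b)] Discarding all $E_\gamma$ with $\gamma$ outside a face of the cone
is a homomorphism, and it commutes with (\ref{three}).
\end{itemize}

If $\langle\gamma,\gamma'\rangle=r>0$, rewriting $K_\gamma K_{\gamma'}$ in the
opposite phase order assigns an index $\Omega_r(\alpha,\beta)$ to each charge
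$\alpha\gamma+\beta\gamma'$. These are the invariants of the $r$-Kronecker
quiver. A formula conjectured in \cite{KS} and proved by Reineke
\cite{Reineke} states that, for $r\ge2$,
\begin{equation}\label{kron}
\sum_{d|n}d^2\,\Omega_r(d,d)=(-1)^{rn+1}\frac{r}{(r-1)^2}\binom{(r-1)^2n}{n}\ .
\end{equation}
For $r\ge3$, M\"obius inversion and Stirling's formula then give
\begin{equation}\label{growth}
\lim_{n\to\infty}\frac1n\log|\Omega_r(n,n)|
=(r-1)^2\log (r-1)^2-r(r-2)\log\big(r(r-2)\big)>0\ .
\end{equation}

\section{The Chebyshev line}

\subsection{The periods}

Let $T_N(\cos\phi)=\cos N\phi$, and consider
\begin{equation}
P(x)=2t^N\,T_N(x/2t)\ ,\qquad u=t^2\ .
\end{equation}
This polynomial depends only on $u$, and we call the resulting $u$-plane the
Chebyshev line. The critical values of $P$ are among $\pm2t^N$, so the curve is
singular exactly at the points $u^N=1$. These are the $N$ confining vacua. For
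$N=2$ the line is the whole moduli space.

Take $t>1$ and put $x=2t\cos\phi$. On band $j$ we have
$\phi=(j-\frac12)\frac\pi N\pm\frac1N\arcsin(t^{-N}\cos\chi)$. On gap $k$ we
write $\phi=\frac{k\pi}N+\psi$, where $\psi$ runs over a symmetric interval.
The odd parts of the integrands in (\ref{periods}) drop out, leaving
\begin{equation}\label{sine}
a_k=v_k\,a(u)\ ,\qquad a_{D,k}=v_k\,a_D(u)\ ,\qquad v_k=\sin\frac{k\pi}N\ ,
\end{equation}
with
\begin{align}
a&=\frac{4t}\pi\sin\frac\pi{2N}\int_0^\pi
\cos\Big(\frac1N\arcsin(t^{-N}\cos\chi)\Big)d\chi\nonumber\\
&=4\sin\frac\pi{2N}\,\sqrt u\;
F\Big(\frac1{2N},-\frac1{2N},1;u^{-N}\Big)\ ,\label{aint}\\
a_D&=\frac{2it}\pi\int_{t^N\cos N\psi\ge1,\ |\psi|<\pi/2N}
{\rm arccosh}(t^N\cos N\psi)\,\cos\psi\,d\psi\ .
\end{align}
Thus all $w_k$ are equal to $w=a_D/a$. The hypergeometric series shows that $a$
solves
\begin{equation}\label{ode}
\Pi''+\frac{u^{N-2}}{4(u^N-1)}\,\Pi=0\ ,
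\end{equation}
which for $N=2$ is the equation used in \cite{Bilal}.

\subsection{Monodromy and the ${\bf Z}_N$ symmetry}

Note that $Cv=\kappa v$ with $\kappa=4\sin^2\frac\pi{2N}$. Continue from $u>1$
to $0<u<1$, passing above or below $u=1$, and mark the results by $+$ or $-$.
By the Picard--Lefschetz formula the vanishing cycles $M_k$ are unaffected,
while $W_k$ changes by $\pm\sum_lC_{kl}M_l$. So the discontinuity of $a$ is
$\pm\kappa a_D$, and $a_D$ also solves (\ref{ode}).

To fix the sign, observe that $a(1)>0$ and that (\ref{ode}) gives
$a\simeq a(1)\big[1-\frac1{4N}(u-1)\log(u-1)\big]$, whereas $a_D$ is a positive
multiple of $i(u-1)$ to leading order. In vector notation, therefore,
\begin{equation}\label{PL}
W^-=W^++CM\ ,\qquad a^-=a^++\kappa\,a_D\ .
\end{equation}

The map $x\to e^{i\pi/N}x$, $z\to-z$ is a symmetry relating different vacua. It
multiplies central charges by $e^{i\pi/N}$ and sends $u$ to $e^{2\pi i/N}u$. It
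acts on $\Gamma$ by a constant matrix, which can be read off at weak coupling.
By (\ref{oneloop}) the rotation lowers each $w_k$ by one. Hence, continuing
through $|u|>1$,
\begin{equation}\label{shift}
W_k\to W_k\ ,\qquad D_{k,n}\to D_{k,n+1}\ ,\qquad w(e^{2\pi i/N}u)=w(u)-1\ .
\end{equation}
In particular the vanishing cycles at $u=e^{2\pi in/N}$, reached from outside,
are the $D_{k,n}$, and $w=-n$ there.

\subsection{The curve of marginal stability}

\prop{P1}{The set ${\cal C}=\{\im(a_D\bar a)=0\}$ is a simple closed curve
through the $N$ singular points. The function $w$ maps its interior $\rs$
conformally onto the lower half plane. It maps the universal cover of the
exterior $\rw$ conformally onto the upper half plane, with the singular points
going to the integers.}
Consider the wedge $0\le\arg u\le\pi/N$. Since $|\re\arcsin|\le\pi/2$, the
integral (\ref{aint}) gives $\re(a/t)>0$ there for $u\neq0$. It also shows that
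$a(0)$ is non-zero, with argument $\pi/2N$. So $w$ has no poles in the wedge.
The Wronskian of (\ref{ode}) is constant, so $w'\ne0$ away from $u=1$. We now
follow the three edges.

For $u>1$, $w$ runs up the imaginary axis from $0$ to $i\infty$. On the ray
$\arg u=\pi/N$, equation (\ref{shift}) and $w(\bar u)=-\overline{w(u)}$ give
$\re w=-\frac12$.

On $0\le u<1$ the function $a_D$ is negative imaginary, because
$\Pi''/\Pi\ge0$ there excludes a second zero. Also $\re a>0$, so $\im w<0$.
Since $a^-=\overline{a^+}$, equation (\ref{PL}) gives $\re(1/w)=-\kappa/2$.
This edge is therefore mapped onto an arc of a circle centred on the real axis,
running from $0$ to
\begin{equation}
w(0)=-\frac12-\frac i2\cot\frac\pi{2N}\ .
\end{equation}

By the argument principle, $w$ maps the wedge bijectively onto the part of the
strip $-\frac12\le\re w\le0$ above this arc. The real axis cuts this image in
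two. The upper piece is a half-strip, whose reflections tile the upper half
plane. The lower piece lies between two hyperbolic geodesics that leave $w(0)$
at an angle $\pi/N$, so $2N$ reflected copies of it tile the lower half plane.
Schwarz reflection across the edges of the wedge now proves P1.

\section{The spectrum of stable BPS states on the line}

\subsection{The main argument and the dyons at weak coupling}

For $\gamma=\sum_k(e_kW_k+m_kM_k)$, equation (\ref{sine}) gives
\begin{equation}
Z(\gamma)=(e\cdot v)\,a+(m\cdot v)\,a_D\ .
\end{equation}
The central charges at two points on the same side of ${\cal C}$ differ by an
orientation-preserving real-linear map of the complex plane. Such a map
preserves the order of phases, so constant indices satisfy H1. By uniqueness,
the spectrum is constant on $\rs$ and on the universal cover of $\rw$.

Now suppose that $\Omega(\gamma)\ne0$ in one of these regions. The support
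property forbids $e\cdot v=m\cdot v=0$. By P1, the mass of $\gamma$ tends to
zero at the boundary point
\begin{equation}
w=-\frac{e\cdot v}{m\cdot v}\ .
\end{equation}
In $\rs$ this applies to every $\gamma$, since $w=\infty$ is also a point of
${\cal C}$. In $\rw$ it applies when $m\cdot v\ne0$. By the support property
this boundary point cannot be smooth, and by H2 the charge $\pm\gamma$ must be
one of its vanishing cycles. Conversely, each vanishing cycle has $\Omega=1$
near its singular point, and hence throughout both adjacent regions.

It follows that the states in $\rw$ with $m\cdot v\neq0$ are exactly the
hypermultiplets $\pm D_{k,n}$. We return to $m\cdot v=0$ in section 4.3.

\subsection{The ${\bf Z}_N$ symmetry and the strong-coupling spectrum}

In $\rs$ the argument leaves only the vanishing cycles, and we need their
charges in a common basis. Enter $\rs$ through the arc $-1<w<0$. Let $V_j$ be
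the vector of $N-1$ vanishing cycles at $u=e^{2\pi ij/N}$, labelled so that the
${\bf Z}_N$ symmetry sends $V_j$ to $V_{j+1}$.

We have $V_0=M$ and $V_1=M+W$. The vector $V_{-1}$ equals $M-W$ in the basis
transported below $u=1$, so by (\ref{PL}) it equals $M-W-CM$ in ours. Put
$B=2-C$, the adjacency matrix of the Dynkin diagram. Then $V_{-1}+V_1=BV_0$,
and the symmetry gives
\begin{equation}
V_{j-1}+V_{j+1}=B\,V_j
\end{equation}
for all $j$. Define matrices $U_j$ by $U_{-1}=0$, $U_0=1$ and
$U_{j+1}=BU_j-U_{j-1}$. With $p=M+W$ and $q=-M$, the solution is
$V_{j+1}=U_jp+U_{j-1}q$. For $0\le j\le N-2$ the $U_j$ are the fusion matrices
of SU(2) at level $N-2$, so their entries are $0$ or $1$, and $U_{N-1}=0$.
Using (\ref{shift}) to treat the other arcs, we obtain

\prop{P2}{Enter $\rs$ through the arc $-n<w<-n+1$, and put $p_k=D_{k,n}$ and
$q_k=-D_{k,n-1}$. Throughout $\rs$ the spectrum consists of the $N(N-1)$
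hypermultiplets
\begin{equation}\label{strong}
Y_{j,k}=(U_j\,p+U_{j-1}\,q)_k\ ,\qquad 0\le j\le N-1,\quad 1\le k\le N-1\ ,
\end{equation}
and their antiparticles.}
For SU(3) these are $p_1,\ p_2,\ p_2+q_1,\ p_1+q_2,\ q_2,\ q_1$.

\subsection{Crossing the curve}

Since $U_jv=v\,\sin\frac{(j+1)\pi}N/\sin\frac\pi N$, the phase of $Y_{j,k}$ is
independent of $k$. As $j$ increases it moves from the phase of $p$ to that of
$q$, which in $\rs$ is the larger one. The product over the states
(\ref{strong}) is therefore
\begin{equation}\label{Phi}
\Phi_n=\Big(\prod_kK_{Y_{N-1,k}}\Big)\cdots
\Big(\prod_kK_{Y_{1,k}}\Big)\Big(\prod_kK_{Y_{0,k}}\Big)\ .
\end{equation}
The factors within each bracket commute.

On the arc $-n<w<-n+1$ all central charges are real multiples of $a$, and those
of $p_k$ and $q_k$ are positive multiples. Applying H1 to a sector around the
direction of $a$ gives
\begin{equation}\label{wcf}
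\Phi_n=\Big(\prod_{l\ge n}\prod_kK_{D_{k,l}}\Big)\ A_W\
\Big(\prod_{l<n}\prod_kK_{-D_{k,l}}\Big)\ .
\end{equation}
In both products $l$ increases to the right, and $A_W$ collects the states of
$\rw$ with the phase of $a$.

All factors other than $A_W$ lie in the cone spanned by the $p_k$ and $q_k$.
Hence so does $A_W$, and this holds for every $n$. The coefficient of $q_k$ in
a charge $\gamma$ is $e_k-nm_k$. It is non-negative for all integers $n$ only
if $m_k=0$ and $e_k\ge0$. So the remaining states are purely electric, and H3
identifies them.

\prop{P3}{Throughout $\rw$ the spectrum consists of the hypermultiplets
$\pm D_{k,n}$, with $1\le k\le N-1$ and $n\in{\bf Z}$, and the vector
multiplets $\pm(W_j+W_{j+1}+\dots+W_k)$, with $1\le j\le k\le N-1$.}
For $N=2$, P2 and P3 are the spectra of \cite{FB}.

One consequence of (\ref{wcf}) is used below. At a point of $\rw$, take any
half plane ${\cal H}$ with no BPS central charge on its boundary. The ordered
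product over the states in ${\cal H}$ is then the right-hand side of
(\ref{wcf}) for some $n$, or the same expression with all charges reversed. So
it equals the finite product $\Phi_n$ or its charge conjugate.

\section{Generalisation: leaving the line}

\subsection{A formula for all indices}

Fix a point $u_0\in\rw$, with central charge $Z_0$ and spectrum ${\cal S}_0$.
Let ${\cal D}$ be the set of linear maps $Z:\Gamma\to{\bf C}$ for which the
quadratic form $\re(Z\bar Z_0)$ is positive definite on each plane
${\bf R}W_k+{\bf R}M_k$. Explicitly,
\begin{equation}\label{domain}
\re\left[\frac{a_k}{a(u_0)}\cdot\frac{x+w_k}{x+w(u_0)}\right]>0
\qquad\text{for all $k$ and all }x\in{\bf R}\cup\{\infty\}\ .
\end{equation}
This is an open convex set containing $Z_0$, and $\im w_k>0$ on it. Let
${\cal V}(u_0)$ be the set of vacua that can be reached from $u_0$ along a path
of smooth vacua obeying (\ref{domain}).

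Every charge in ${\cal S}_0$ either lies in one of these planes or is, up to
sign, a positive sum of $W_k$. Hence for $Z\in{\cal D}$ there are
$\delta,c_0>0$, locally uniform in $Z$, such that
\begin{equation}\label{margin}
\Big|\arg\frac{Z(\gamma)}{Z_0(\gamma)}\Big|\le\frac\pi2-2\delta\ ,\qquad
|Z(\gamma)Z_0(\gamma)|\ge c_0\|\gamma\|^2\qquad\text{on }{\cal S}_0\ .
\end{equation}

Given a phase $\theta$, choose $\theta'$ with $|\theta'-\theta|\le\delta$ such
that the half plane ${\cal H}$ centred on $\theta'$ has no point of
$Z_0({\cal S}_0)$ on its boundary. Let $\Phi$ be the product over the states of
${\cal S}_0$ in ${\cal H}$. It is one of the finite products (\ref{Phi}) or its
charge conjugate. We write
\begin{equation}
e^{-i\theta}Z=\xi+i\eta\ ,\qquad e^{-i\theta'}Z_0=\xi_0+i\eta_0\ .
\end{equation}

\prop{P4}{In every vacuum of ${\cal V}(u_0)$, and for every $\theta$, the BPS
states of phase $\theta$ are given by
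\begin{equation}\label{formula}
A_\theta=\Phi^{\eta}_0\ .
\end{equation}}
The half plane is chosen anew for each $\theta$, so we do not need a single
quiver describing all states of the vacuum. The proof adapts the deformation
arguments of \cite{Bridgeland,KS,Bayer}. We take (\ref{formula}) as the
definition of a system of indices on ${\cal D}$. It is correct at $Z_0$ by rule
(a). By uniqueness it is enough to show that it is well defined and obeys H1.

\head{Independence of $\theta'$}
Changing $\theta'$ adds or removes factors at the two ends of the product over
${\cal S}_0$. Those at the left end have $Z_0$-phase within $\delta$ of
$\theta+\frac\pi2$, so (\ref{margin}) gives $\eta>0$ for them. Those at the
right end have $\eta<0$. By rule (a), $\Phi_0^\eta$ does not change.

\head{The support property}
By (\ref{margin}) there is a locally uniform $c>0$ such that
\begin{equation}
Q(\gamma)=\xi(\gamma)\xi_0(\gamma)+\eta(\gamma)\eta_0(\gamma)-c\|\gamma\|^2
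\end{equation}
is non-negative on ${\cal S}_0$. The function $\xi_0$ is positive on the cone
that supports $\Phi$. We can therefore factorise $\Phi$ according to the phases
of
\begin{equation}
Z^s=\xi_0+i\big[(1-s)\eta_0+s\eta\big]\ ,\qquad 0\le s\le1\ .
\end{equation}
At $s=0$ the charges that occur are multiples of those in ${\cal S}_0$. To any
finite order the factorisation changes at finitely many values of $s$. At such
a value, each new charge is a sum of old charges with the same $Z^s$-phase.

On the kernel of $Z^s$ we have $\xi_0=0$ and $\eta\eta_0\le0$, so $Q$ is
negative definite there. Thus $Q$ is concave on each affine subspace
$Z^s={\rm const}$. The vectors with $Q\ge0$ and a given $Z^s$-phase therefore
form a convex cone. It follows that $Q\ge0$ for all charges that occur, up to
$s=1$.

At $s=1$ the factor of phase zero is $\Phi_0^\eta$. Its charges have $\eta=0$
and $\xi_0>0$, so $Q\ge0$ gives
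\begin{equation}\label{supp}
\xi(\gamma)\ge c'\|\gamma\|
\end{equation}
with $c'>0$ locally uniform. These charges thus have $Z$-phase $\theta$, rather
than $\theta+\pi$, and they obey the support property.

\head{The wall-crossing formula}
Any sector can be cut into sectors $\Sigma=[\theta_1,\theta_2]$ of opening less
than $\delta$. The same $\Phi$ can be used throughout such a sector and for all
nearby $Z$. We work to a fixed finite order and write $\eta_\theta$ for $\eta$.

The factors in (\ref{three}) are locally constant in $\eta$ wherever
$\Phi_0^\eta=1$. Let $\theta$ decrease through a value where
$\Phi_0^{\eta_\theta}\ne1$. We have $\partial_\theta\eta_\theta=-\xi$, and
$\xi>0$ on the charges of this factor by (\ref{supp}). So $\eta_\theta$ turns
positive on all of them, and $\Phi_+$ is multiplied on the right by $\Phi_0$.
If no state lies on the boundary of $\Sigma$, we conclude that
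\begin{equation}
A_\Sigma=\big(\Phi_+^{\eta_{\theta_2}}\big)^{-1}\,\Phi_+^{\eta_{\theta_1}}\ .
\end{equation}
The right-hand side is locally constant in $Z$. This completes the proof of P4.

\subsection{Exact Kronecker sectors}

Write $a_i=|a_i|e^{i\varphi_i}$ and $w_i=\rho_i+ih_i$, and define
\begin{equation}\label{mu}
b_i=|a_i|\sin(\theta-\varphi_i)\ ,\qquad
\mu_i=h_i\cot(\theta-\varphi_i)-\rho_i\ .
\end{equation}
Then
\begin{equation}\label{eta}
\eta(W_i)=-b_i\ ,\qquad \eta(D_{i,n})=b_i\,(\mu_i-n)\ .
\end{equation}

\prop{P5}{Consider a vacuum in ${\cal V}(u_0)$, two adjacent nodes $j,k$, and a
phase $\theta$ with $b_j,b_k>0$. Suppose that there are integers $l<l'$ with
\begin{equation}\label{window}
l-1<\mu_j<l\ ,\qquad l'<\mu_k<l'+1\ .
\end{equation}
Then every charge $\gamma=\alpha D_{j,l}+\beta D_{k,l'}$ with
$\alpha,\beta\ge0$ and $\eta(\gamma)=0$ has index
$\Omega(\gamma)=\Omega_{l'-l}(\alpha,\beta)$.}
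We apply P4, using the infinite form (\ref{wcf}) of $\Phi$. The charges built
from the nodes $j$ and $k$ form a face of its cone, so by rule (b) we may
discard the other nodes.

For $i=j,k$ the real vector $M_i+\mu_iW_i$ has $\eta=0$ and
$\xi=|a_i|h_i/\sin(\theta-\varphi_i)>0$. The form $\xi\xi_0+\eta\eta_0$ is
positive on this vector, so $\xi_0>0$ on it as well. Now $\xi_0(M_i+xW_i)/v_i$
is an affine function of $x$ that does not depend on $i$. Hence ${\cal H}$
contains all dyons $D_{i,n}$ with $\mu_j<n<\mu_k$, and $\Phi$ contains the block
\begin{equation}
\Psi=\prod_{n=l}^{l'}K_{D_{j,n}}K_{D_{k,n}}\ ,
\end{equation}
with $n$ increasing to the right. By (\ref{eta}), all factors to the left of
this block have $\eta>0$ and all factors to its right have $\eta<0$. This holds
both for (\ref{wcf}) and for its charge conjugate. By rule (a) we may replace
$\Phi$ by $\Psi$.

The linear function $(e_j-l\,m_j)+(l'm_k-e_k)$ is non-negative on the charges
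of the factors of $\Psi$. Among them it vanishes only on $D_{j,l}$ and
$D_{k,l'}$, which therefore span a face. By rule (b) we are left with
$K_{D_{j,l}}K_{D_{k,l'}}$. The pairing of these two charges is $l'-l>0$ by
(\ref{dyons}), and $\eta(D_{j,l})<0<\eta(D_{k,l'})$. So (\ref{three}) reverses
their order, and P5 follows from the definition of $\Omega_r$.

\subsection{The semiclassical region}

Let $\|a\|=\max|a^{(i)}-a^{(j)}|$. We call a vacuum
{\it $(\epsilon,R)$-semiclassical} if
\begin{equation}
\|a\|\ge R\ ,\qquad |a^{(i)}-a^{(j)}|\ge\epsilon\|a\|\quad\text{for all }i\ne j\ .
\end{equation}
For $R$ large the $a^{(i)}$, taken up to permutation, are coordinates on this
region.

\prop{P6}{For every $N\ge3$ and $\epsilon>0$ there is an $R$ such that each
$(\epsilon,R)$-semiclassical vacuum belongs to some ${\cal V}(u_0)$. Its
spectrum is thus given by P4. Moreover, exactly one of the following holds.
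\begin{itemize}
\item[(i)] The vacuum lies on the Chebyshev line, and its spectrum is P3.
\item[(ii)] There are a sum $\gamma$ of two simple dyons and an integer
$r\ge3$ such that $\Omega(n\gamma)=\Omega_r(n,n)$ for all $n\ge1$. By
(\ref{growth}) the indices grow exponentially with the mass.
\end{itemize}}
In the proof, all constants depend only on $N$ and $\epsilon$.

\head{Reaching the vacuum from the line}
The differences $a^{(i)}-a^{(j)}$ define at most $N(N-1)$ directions. We can
therefore choose $\theta_0\in[0,2\pi)$ such that $\theta_0\pm\frac\pi2$ are at
an angle at least $\pi/N(N-1)$ from all of them. Order the $a^{(i)}$ by
decreasing $\re(e^{-i\theta_0}a^{(i)})$. Then
$\re(e^{-i\theta_0}a_k)\ge\epsilon_1\|a\|$ for a constant $\epsilon_1>0$.

Choose $u_0\in\rw$ with $a(u_0)=e^{i\theta_0}\|a\|$, and join it to our vacuum
by a straight segment in the coordinates $a_k$. Along the segment the $a_k$
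stay comparable to $\|a\|$, and their phases stay a fixed distance inside
$(\theta_0-\frac\pi2,\theta_0+\frac\pi2)$. So the segment consists of smooth
vacua, and (\ref{oneloop}) gives
\begin{equation}\label{large}
h_k=\frac N\pi\log\|a\|+O(1)\ ,\qquad\rho_k=O(1)
\end{equation}
on all of it. The second factor in (\ref{domain}) is then
$1+O(1/\log\|a\|)$, uniformly in $x$. Thus (\ref{domain}) holds along the
segment once $R$ is large, and the vacuum is in ${\cal V}(u_0)$.

\head{Finding a Kronecker sector}
Suppose that $(\varphi_j,h_j)\neq(\varphi_k,h_k)$ for some adjacent nodes
$j,k$. Both $\mu_j$ and $\mu_k$ increase as $\theta$ decreases. We claim that,
after possibly exchanging $j$ and $k$, there is an interval of decreasing
$\theta$ on which
\begin{quote}
$(*)$\quad $b_j,b_k>0$ and $\mu_k-\mu_j>5$, and $\mu_k$ takes an integer value
at some point before a point where $\mu_j$ does.
\end{quote}

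If $\varphi_j=\varphi_k$, take $h_k>h_j$. As $\theta$ decreases to $\varphi_j$,
the quantities $\mu_j$, $\mu_k$ and $\mu_k-\mu_j$ all tend to $+\infty$, and
$(*)$ follows.

Otherwise take $0<\varphi_k-\varphi_j<\pi$. Put
$\sigma=\cot(\varphi_k-\varphi_j)$ and $s=\cot(\theta-\varphi_j)$. The
condition $b_j,b_k>0$ corresponds to $s<\sigma$. In terms of
$y=h_j(\sigma-s)>0$, which decreases with $\theta$, the addition formula for
the cotangent gives
\begin{align}
\mu_j&=h_j\sigma-\rho_j-y\ ,\nonumber\\
\mu_k&=\frac{h_jh_k(1+\sigma^2)}{y}-h_k\sigma-\rho_k\ ,\label{est}\\
\mu_k-\mu_j&=\frac{h_jh_k(1+s^2)}{y}+(h_k-h_j)s+\rho_j-\rho_k\ .\nonumber
\end{align}
By (\ref{large}), the last line exceeds $5$ for all $0<y\le3$ when $R$ is
large. As $y$ goes from $3$ to $2$, $\mu_k$ increases by
$h_jh_k(1+\sigma^2)/6>1$, so it passes an integer. Afterwards $\mu_j$ takes an
integer value for some $y\in[1,2)$. This proves $(*)$.

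On this interval let $l=\lfloor\mu_j\rfloor+1$ and $l'=\lfloor\mu_k\rfloor$.
With braces denoting fractional parts, consider
\begin{equation}
f=\eta(D_{j,l}+D_{k,l'})=b_k\{\mu_k\}-b_j\big(1-\{\mu_j\}\big)\ .
\end{equation}
As $\theta$ decreases, $f$ is continuous except for a downward jump whenever
$\mu_j$ or $\mu_k$ reaches an integer. It is negative where $\mu_k$ is an
integer, and positive just before $\mu_j$ reaches one. By $(*)$ it passes from
negative to positive values, and it cannot do so by a jump. So $f$ vanishes at
a point where neither $\mu_j$ nor $\mu_k$ is an integer.

At that point (\ref{window}) holds, with $r=l'-l>\mu_k-\mu_j-2>3$. Applying P5
with $\alpha=\beta=n$ gives alternative (ii).

\head{The remaining vacua lie on the line}
We are left with vacua in which all $\varphi_k$ are equal and all $h_k$ are
equal. Write $a_k=e^{i\varphi}g_k$ with $g_k>0$. The key point is that the
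one-loop functions $L_k$ are strictly monotone: for every non-zero real
variation $\delta g$,
\begin{equation}\label{mono}
\sum_k\delta g_k\,\delta L_k(g)>0\ .
\end{equation}

To see this, let $x_1>\dots>x_N$ be real points with gaps
$x_k-x_{k+1}=g_k$. Let $\Delta(x)$ be the piecewise linear function that
interpolates their displacements. Its slope on gap $k$ is $\delta g_k/g_k$.
Define the bounded functions
\begin{equation}
F_j(x)=\frac{\Delta(x)-\Delta(x_j)}{x-x_j}\ .
\end{equation}
By (\ref{oneloop}), $\delta L_k$ is the average of $\sum_jF_j$ over gap $k$.
Using $\Delta'=F_j+(x-x_j)F_j'$ and integrating by parts, as in the proof of
Hardy's inequality, we find
\begin{equation}
\sum_k\delta g_k\,\delta L_k=\sum_j\int_{x_N}^{x_1}\!\Delta'F_j\,dx
=\frac12\sum_j\left(\int_{x_N}^{x_1}\!F_j^2\,dx
+\Big[(x-x_j)F_j^2\Big]_{x_N}^{x_1}\right).
\end{equation}
The boundary terms are non-negative. The integrals vanish only if $\Delta$ is
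constant, that is, if $\delta g=0$. This proves (\ref{mono}).

Now fix $\epsilon_2>0$ so small that the cone
$\{g_k\ge\epsilon_2\sum_lg_l\}$ contains $v$ and all the vectors $g$ under
consideration. By homogeneity and compactness, the left-hand side of
(\ref{mono}) is at least a constant times $\|\delta g\|^2/\|g\|$ on this cone.
By (\ref{oneloop}) and Cauchy's estimate, the gradient of $h_k-L_k/\pi$ is
$o(1/\|g\|)$, uniformly in $\varphi$. Hence (\ref{mono}) also holds with the
exact $h_k$ in place of $L_k$, on the convex part of the cone where
$\sum_lg_l\ge R_1$, for some constant $R_1$. Integrating along segments shows
that, for fixed $\varphi$, the map $g\mapsto(h_1,\dots,h_{N-1})$ is injective
on that set.

The multiples of $v$ in that set are points of the Chebyshev line. Along this
ray all $h_k$ are equal, and their common value is continuous and tends to
infinity. If $R$ is large enough, it therefore takes the value that the $h_k$
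have in our vacuum. By injectivity $g$ is a multiple of $v$, which is
alternative (i). The indices in P3 are bounded, so the two alternatives exclude
each other. This completes the proof of P6.

\head{Two remarks}
For aligned eigenvalues, $\mu_k-\mu_j$ can exceed $5$ only if the $|\mu_i|$ are
at least of order $\log\|a\|$. The wild states we found in that case thus have
electric charges at least of the order of the inverse squared gauge coupling.
They are missed by an expansion in the coupling at fixed charges, which is
consistent with the semiclassical reasoning of \cite{FH}.

The estimates (\ref{est}) also give $(*)$ at any fixed coupling if $\sigma$ is
large, that is, if $\varphi_k-\varphi_j$ is small and positive. The $a_k$ are
local coordinates, and ${\cal V}(u_0)$ is a neighbourhood of $u_0$. So for
$N\ge3$ every point of $\rw$, however close to ${\cal C}$, is a limit of wild
vacua. The spectrum P3 does not fill an open chamber around any of them.

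\head{Summary}
Under H1--H3, the SU(2) picture of one curve, a finite spectrum inside it and
dyon towers outside it holds for every SU($N$) on the Chebyshev line. Its
weak-coupling side determines all BPS indices in the semiclassical region
through (\ref{formula}). For $N\ge3$, the line is exactly the set of
semiclassical vacua that are not wild. We have not treated vacua off the line
that lie outside the regions ${\cal V}(u_0)$. In particular, P6 makes no claim
about limits in which the ratios of the W masses diverge.

\end{document}
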